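\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\begin{document}

\title[Ramsey sets and quantitative density theorems]{Euclidean Ramsey sets and quantitative density theorems in the unit cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a finite configuration and let $\NN_\lambda(A)$ be the measure of the isometric copies of $\lambda X$ in a measurable set $A\subseteq[0,1]^d$. We show that $X$ is a Euclidean Ramsey set if and only if, in high dimensions, $\NN_\lambda(A)$ is a differentiable function of $\lambda$ with bounds independent of $A$. For every product of Ramsey sets this gives an effective lower bound on the length of an interval of scales at which it occurs in a set of measure $\delta$. We also show that no such bound exists for general spherical sets: for suitable twelve points on a circle, the length decays faster than any prescribed function of $\delta$ along a sequence. The main ingredient is a degree lowering argument with polynomial losses on the variety of similar copies of $X$.
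\end{abstract}
\maketitle

\section{Introduction}
Density theorems in Euclidean Ramsey theory find isometric copies of many dilates of a fixed configuration in an arbitrary large measurable set \cite{Bou86,CMP,DK,DS,LM,MS}. Their quantitative proofs rest on the fact that the number of copies cannot change abruptly with the scale. In this paper we determine the configurations for which this holds with polynomial bounds.

Let $X=\{a_1,\ldots,a_k\}$, $k\geq2$, be a set that affinely spans $\R^r$. It is called \emph{Ramsey} if for every number of colors there is a $d$ such that every coloring of $\R^d$, measurable or not, has a monochromatic isometric copy of $X$. For $d\geq r$ let $\sigma$ be the $O(d)$-invariant probability measure on the $d\times r$ matrices with orthonormal columns, and put
\[
\NN_\lambda(f_1,\ldots,f_k):=\int_{\R^d}\int\prod_{i=1}^k f_i(x+\lambda Ua_i)\,d\sigma(U)\,dx,
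\qquad \NN_\lambda(A):=\NN_\lambda(\one_A,\ldots,\one_A).
\]

\begin{theorem}\label{mainthm}
The following are equivalent.
\begin{itemize}
\item[(a)] $X$ is Ramsey.
\item[(b)] For every $m\geq1$ and every $d\geq d_0(X,m)$ there is a constant $C$ with the following property. For all measurable functions with $|f_i|\leq\one_{[0,1]^d}$, the map $\lambda\mapsto\NN_\lambda(f_1,\ldots,f_k)$ is $C^m$ on $(0,\infty)$, and
\[
|\partial_\lambda^j\NN_\lambda(f_1,\ldots,f_k)|\leq C\lambda^{-j}\qquad\text{for }0\leq j\leq m.
\]
\item[(c)] There are $d\geq r$ and $C\geq2$ with the following property. If $A\subseteq[0,1]^d$ is measurable and $\NN_{\lambda_0}(A)\geq\eta>0$, then $A$ contains an isometric copy of $\lambda X$ whenever $|\lambda-\lambda_0|\leq\lambda_0\eta^C/C$.
\end{itemize}
\end{theorem}

There is thus no intermediate behavior. Either the counting function has as many bounded derivatives as we wish once the dimension is large, or it fails to be uniformly H\"older continuous in every dimension.

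To state the resulting density theorem, let $s_K(\delta)$ be the infimum of
\[
\int_0^1\int_{\R^K}\prod_{j=1}^K\one_B(y+te_j)\,dy\,dt
\]
over measurable $B\subseteq[0,1]^K$ with $|B|\geq\delta$, where $e_1,\ldots,e_K$ is the standard basis. It is positive by the multidimensional Szemer\'edi theorem \cite{FK} and the usual averaging argument, and \cite{Gow07} gives an explicit lower bound for it.

\begin{corollary}\label{productcor}
Let $X_1,\ldots,X_n$ be Ramsey sets, let $K=|X_1|\cdots|X_n|$, and let $d_j\geq d_0(X_j,1)$. There is a constant $c>0$ such that every measurable $A\subseteq[0,1]^{d_1}\times\cdots\times[0,1]^{d_n}$ with $|A|\geq\delta>0$ admits an interval $I\subseteq(0,\infty)$ of length at least
\[
c\,\delta^2s_K(c\delta)^2
\]
with the following property. For each $\lambda\in I$, the set $A$ contains a Cartesian product of isometric copies of $\lambda X_1,\ldots,\lambda X_n$.
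\end{corollary}

Apart from the constant $c$, this bound depends only on the number of points. Our second theorem says that nothing of this kind is true for spherical sets. Let $\ell_{X,d}(\delta)$ be the supremum of the numbers $\ell\geq0$ such that every measurable $A\subseteq[0,1]^d$ with $|A|\geq\delta$ contains isometric copies of $\lambda X$ for all $\lambda$ in some open interval of length $\ell$. For $0<t<1/4$ consider three squares inscribed in the unit circle,
\[
X_t:=\Big\{\mathrm{i}^a\Big(\frac{1+\mathrm{i}t}{1-\mathrm{i}t}\Big)^b:\ a\in\{0,1,2,3\},\ b\in\{-1,0,1\}\Big\}\subseteq\mathbb{C}=\R^2 .
\]

\begin{theorem}\label{nobound}
Let $\omega\colon(0,1)\to(0,1)$ be any function. There is a residual set of $t\in(0,1/4)$ such that for every $d\geq2$ one has $\ell_{X_t,d}(\delta)<\omega(\delta)$ for arbitrarily small $\delta$.
\end{theorem}

Bourgain \cite{Bou86} proved the density theorem for non-degenerate simplices, and Lyall and Magyar \cite{LM} extended it to their products. Durcik and Stip\v{c}i\'c \cite{DS}, whose paper is our starting point, obtained intervals of length $\exp(-\delta^{-C})$ for products of simplices in low dimensions. For those particular configurations their result is stronger than Corollary \ref{productcor}. The gain here is the class of configurations, and we make no attempt to improve the bounds for $s_K$.

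Bourgain \cite{Bou86} and Graham \cite{Gra94} showed that a density theorem can hold only for spherical sets. Very recently, Magyar and Sun \cite{MS} proved it for all spherical sets in high dimensions, using inverse theorems for the Gowers norms and equidistribution on nilmanifolds. In particular, \cite[Theorem 2.1]{MS} gives $\ell_{X,d}(\delta)>0$, with unspecified dependence on $X$ and $\delta$. Corollary \ref{productcor} makes this conclusion effective for Ramsey sets, by a different method. Theorem \ref{nobound} shows that in general the dependence is arbitrarily bad.

Ramsey sets were introduced by Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{EGMRSS}, who proved that they are spherical. P\'alv\"olgyi \cite{Pal} disproved the converse by means of a derivation of the field $\R$. A preprint of OpenAI \cite{OAI} characterizes Ramsey sets by the tensor condition \eqref{tensor} below. It shows that they include all subsets of finite transitive sets and all sets of at most five concyclic points. The condition also holds for every spherical set with algebraic coordinates, such as $X_t$ with rational $t$. What we prove is that (b) and (c) are both equivalent to \eqref{tensor}; the classification in \cite{OAI} is used only to identify this condition with (a).

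To prove (b) we show that the Fourier transform of the counting function in the variable $\lambda^2$ decays like $|\tau|^{-cd}$. This transform is a multilinear oscillatory integral of the type studied by Christ, Li, Tao, and Thiele \cite{CLTT}, but taken over a singular measure. Condition \eqref{tensor} plays the role of the finite witnesses of Christ \cite{Chr}. The strategy of lowering the degree of a dual function is due to Peluse \cite{Pel}, and Manners \cite{Man21} showed that tensor identities between linear forms can be exploited with polynomial losses. We lower the degree by multiplying translates and a dilate of the whole integrand, which preserves the singular measure at the cost of a few dimensions. The remaining quadratic case is treated with the Balog--Szemer\'edi--Gowers theorem, as in \cite{Gow01}.

The negative results turn the non-measurable additive maps of \cite{OAI,Pal} into measurable functions on large sets. Three rotated squares appear as a non-Ramsey set in \cite{OAI}. A related dependence of analytic estimates on the arithmetic of the coefficients was found in cyclic groups by Manners \cite{Man18}.\\

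{\em Notation:} We write $A\lesssim B$ or $A=O(B)$ if $|A|$ is at most a constant multiple of $B$. Implicit constants may depend on $X$, on $d$, and on implicit constants in the hypotheses. In Lemmas \ref{redlemma} and \ref{quadlemma} and their proofs, the letter $C$ denotes a constant that may change from line to line but \emph{depends only on $X$, and not on $d$}. We put $e(t)=e^{2\pi\mathrm{i}t}$, and matrices carry the Hilbert--Schmidt inner product. A prime on a vector in $\R^{r+1}$, or on a matrix with $r+1$ columns, means that the first coordinate or column is deleted.

\section{Counting forms and their Fourier transforms}\label{sec:forms}
Put $p_i:=(1,a_i)\in\R^{r+1}$ and let $F$ be the field generated by the coordinates of the points $a_i$. By \cite[Theorem 1.1]{OAI}, the set $X$ is Ramsey if and only if there are $u_1,v_1,\ldots,u_J,v_J\in F^{r+1}$ such that
\begin{equation}\label{tensor}
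\sum_{j=1}^J(p_i\cdot u_j)\otimes(p_i\cdot v_j)=0\ \text{ in }F\otimes_\Q F\quad(1\leq i\leq k),
\qquad\sum_{j=1}^Ju_j'(v_j')^\tp=I_r.
\end{equation}
If $F$ is a number field, then $F\otimes_\Q F$ contains an element $\iota$ that multiplies out to $1$ and satisfies $(z\otimes1)\iota=(1\otimes z)\iota$ for all $z\in F$. Multiplying the equation of a sphere through $X$ by $\iota$ then gives \eqref{tensor}.

We parametrize affine images of $X$ by $d\times(r+1)$ matrices $Z=(x,Y)$, so that $Zp_i=x+Ya_i$. Let $\Sym$ be the space of symmetric $r\times r$ matrices of trace zero (a point of mass one if $r=1$), and put
\[
S(Y):=Y^\tp Y-r^{-1}|Y|^2I_r\in\Sym .
\]
Similar copies of $X$ correspond to $S(Y)=0$. For $d>r$ we have the polar coordinates
\begin{equation}\label{polar}
\int\Psi(Y)\,dY=\mathrm{const}\int_{G>0}\int\Psi(UG^{1/2})\,d\sigma(U)\,(\det G)^{(d-r-1)/2}\,dG .
\end{equation}
Writing $G=S+uI_r$ with $S\in\Sym$, we see that if $w$ is supported in a fixed bounded subset of $\Sym$ and $R$ is a large enough constant, then
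\begin{equation}\label{weightnorm}
\|w\|_1\lesssim\int_{|Y|\leq R}|w(S(Y))|\,dY\lesssim\|w\|_1 .
\end{equation}

A Borel function on $\R^d$ is \emph{admissible} if it is $O(1)$ and vanishes outside a ball of radius $O(1)$ about the origin. A \emph{weight} is a Borel function $w$ on $\Sym$ that vanishes outside such a ball and has $\|w\|_1\leq1$. For $\tau\in\R$ we define
\[
\Lambda_\tau(f_1,\ldots,f_k;w):=\int\prod_{i=1}^kf_i(Zp_i)\,w(S(Y))\,e(\tau|Y|^2)\,dZ .
\]
Since the vectors $p_i$ span $\R^{r+1}$, for admissible $f_i$ only $Z=O(1)$ contributes, and $\Lambda_\tau=O(1)$. We say that $f$ is of \emph{quadratic type} if
\begin{equation}\label{quadtype}
f(x)=\int_{\R^d}b(z)\,g(x+z)\,e(\xi(z)\cdot x)\,dz
\end{equation}
with admissible $b,g$ and a Borel map $\xi\colon\R^d\to\R^d$. Such a function is admissible.

Theorem \ref{mainthm} follows from three lemmas. In the first two, $d$ is large in terms of $X$, $w$ is a weight, and $0<\delta\leq1/2$.

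\begin{lemma}\label{redlemma}
Let $f_1,\ldots,f_k$ be admissible functions on $\R^d$ with $|\Lambda_\tau(f_1,\ldots,f_k;w)|\geq\delta$. Then there are a dimension $\tilde d\in[d-C,d]$, functions $\tilde f_i$ of quadratic type on $\R^{\tilde d}$, a weight $\tilde w$, and $\tilde\tau\in\R$ such that $|\tilde\tau|\geq|\tau|$ and
\[
|\Lambda_{\tilde\tau}(\tilde f_1,\ldots,\tilde f_k;\tilde w)|\gtrsim\delta^C .
\]
\end{lemma}

\begin{lemma}\label{quadlemma}
Assume \eqref{tensor}. If $f_1,\ldots,f_k$ are of quadratic type on $\R^d$ and $|\Lambda_\tau(f_1,\ldots,f_k;w)|\geq\delta$, then $|\tau|^d\lesssim\delta^{-C}$.
\end{lemma}

\begin{lemma}\label{obslemma}
Assume that \eqref{tensor} has no solution, and let $d\geq r$ and $\kappa>0$. For arbitrarily small $\varepsilon>0$ there is a Borel subset $A$ of a fixed ball in $\R^d$ such that
\[
\int_1^2\NN_\lambda(A)\,d\lambda\geq\varepsilon^\kappa,
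\]
while the set of $\lambda\in[1,2]$ for which $A$ contains an isometric copy of $\lambda X$ contains no interval of length $\varepsilon^{1/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Assume (a). By Lemmas \ref{redlemma} and \ref{quadlemma} there is $c=c(X)>0$ such that
\[
|\Lambda_\tau(f_1,\ldots,f_k;w)|\lesssim(1+|\tau|)^{-cd}
\]
for all large $d$, all admissible $f_i$, and all weights $w$. The integral $\int\prod_if_i(x+Ya_i)\,dx$ is continuous in $Y$. Letting $w$ tend to the Dirac mass at $0$ and using \eqref{polar}, we obtain
\[
\Big|\int_0^\infty u^{r(d-r-1)/2}\,\NN_{\sqrt u}(f_1,\ldots,f_k)\,e(r\tau u)\,du\Big|\lesssim(1+|\tau|)^{-cd}.
\]
If $cd>m+1$, Fourier inversion shows that $\NN_\lambda$ has $C^m$ norm $O(1)$ on $[1/2,2]$.

Now let $|f_i|\leq\one_{[0,1]^d}$. The counting function vanishes for large $\lambda$, so we consider $\lambda$ near some $\lambda_0\lesssim1$. We have
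\[
\NN_\lambda(f_1,\ldots,f_k)=\lambda_0^d\,\NN_{\lambda/\lambda_0}(f_1(\lambda_0\,\cdot),\ldots,f_k(\lambda_0\,\cdot)).
\]
Split $f_1(\lambda_0\,\cdot)$ into $O(\lambda_0^{-d})$ pieces supported on unit cubes. For each piece the other functions may be restricted to a ball of radius $O(1)$ around that cube, so all are admissible after a translation. Summing over the pieces gives (b).

Statement (b) with $m=1$ implies (c). Finally, suppose that (c) holds and (a) fails. Take $A$ from Lemma \ref{obslemma} with $\kappa=1/(4C)$, and $\lambda_0\in[1,2]$ with $\NN_{\lambda_0}(A)\geq\varepsilon^\kappa$. After a fixed rescaling into the unit cube, (c) gives copies of $\lambda X$ in $A$ for all $\lambda$ in a subinterval of $[1,2]$ of length $\gtrsim\varepsilon^{1/4}$. This is a contradiction for small $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{productcor}]
Let $N(\lambda_1,\ldots,\lambda_n)\leq1$ be the measure of the tuples $(x_j,U_j)_{j=1}^n$ for which $\prod_j(x_j+\lambda_jU_jX_j)\subseteq A$. If we fix all factors but the $j$-th, what remains is a counting form for $X_j$ with functions bounded by $\one_{[0,1]^{d_j}}$. The fixed variables range over a set of measure at most one. Hence Theorem \ref{mainthm} shows that $N$ is Lipschitz in each $\log\lambda_j$, and so $N(\lambda):=N(\lambda,\ldots,\lambda)$ is Lipschitz in $\log\lambda$, with constant $O(1)$.

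Fix $U_1,\ldots,U_n$, put $d=\sum_jd_j$, and list the points of $\prod_jU_jX_j$ as $z_1,\ldots,z_K$. Choose a constant $\rho>0$ with $\rho\sum_j|z_j|\leq1$, and let
\[
B_x:=\Big\{y\in[0,1]^K:\ x+\rho\sum_jy_jz_j\in A\Big\},\qquad x\in[-1,2]^d .
\]
Since $\int|B_x|\,dx\geq\delta$, we have $|B_x|\geq3^{-d}\delta/2$ for $x$ in a set of measure at least $\delta/2$. Applying the definition of $s_K$ to these sets and integrating in $x$ and the $U_j$ gives
\[
\int_0^1N(\rho t)\,dt\geq\eta:=\tfrac12\delta\,s_K(3^{-d}\delta/2).
\]
Thus $N(\rho t)\geq\eta/2$ for some $t\geq\eta/2$, and $N$ is positive on an interval of length $\gtrsim\eta^2$.
\end{proof}

\section{Lowering the degree: Proof of Lemma \ref{redlemma}}
Put $\Delta_hf(x)=f(x+h)\overline{f(x)}$. The Gowers norms on $\R^d$ are given by
\[
\|f\|_{U^s}^{2^s}=\int\Delta_{h_1}\cdots\Delta_{h_s}f(x)\,dx\,dh_1\cdots dh_s,\qquad s\geq2 .
\]
They are invariant under modulation. For admissible $f$, the Cauchy--Schwarz and Gowers--Cauchy--Schwarz inequalities give $\|f\|_{U^s}\lesssim\|f\|_{U^{s+1}}$ and
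\begin{equation}\label{slice}
\|f\|_{U^s(\R^d)}\lesssim\sup_{x_V\in V}\|f(x_V+\cdot)\|_{U^s(V^\perp)}
\end{equation}
for every proper subspace $V$. The constant in \eqref{slice} depends on $f$ only through the size of its support.

If $P$ is a polynomial of degree $s$, then $2^sP(x)-P(2x)$ has lower degree. The next lemma is the analogue of this fact for arbitrary functions.

\begin{lemma}\label{lowering}
Let $3\leq s\leq k$ and $M=2^s$, and let $D$ be admissible with $\|D\|_{U^{s+1}}\geq\delta$. There are $t_0,\ldots,t_M=O(1)$ in $\R^d$, with $t_1=0$, such that
\begin{equation}\label{product}
D_t(x):=\overline{D(2x+t_0)}\prod_{j=1}^MD(x+t_j)
\end{equation}
satisfies $\|D_t\|_{U^s}\gtrsim\delta^C$.
\end{lemma}

\begin{proof}
Let $G(h)=\int\Delta_{h_1}\cdots\Delta_{h_s}D(x)\,dx$, and for $0\leq j\leq s$ put
\[
I_j:=\int G(h)^{2^j}\,\overline{G(2h_1,\ldots,2h_j,h_{j+1},\ldots,h_s)}\,dh .
\]
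Then $I_0=\|D\|_{U^{s+1}}^{2^{s+1}}$, and $I_s=\int\|D_t\|_{U^s}^{2^s}\,dt_0\,dt_2\cdots dt_M$ by Fubini's theorem. Only bounded $t$ contribute, so it suffices to prove $I_{j+1}\gtrsim I_j^3$.

Fix all variables except $y=h_{j+1}$ and write the integrand of $I_j$ as $\alpha(y)\overline{\beta(y)}$. In each variable separately, $G$ is an autocorrelation. Therefore $\alpha$ and $\beta$ are continuous, admissible, and positive definite, and $\hat\alpha,\hat\beta$ are non-negative with integrals $O(1)$. It follows that
\[
0\leq\theta:=\int\alpha\overline\beta=\int\hat\alpha\hat\beta\lesssim\sup\min(\hat\alpha,\hat\beta).
\]
Choose $\xi_0$ with $\hat\alpha(\xi_0),\hat\beta(\xi_0)\gtrsim\theta$. The corresponding inner integral of $I_{j+1}$ is
\[
\int\alpha(y)^2\,\overline{\beta(2y)}\,dy=2^{-d}\iint\hat\alpha(\xi_1)\,\hat\alpha(\xi_2)\,\hat\beta\Big(\frac{\xi_1+\xi_2}2\Big)\,d\xi_1\,d\xi_2 .
\]
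The integrand on the right is non-negative, and its Fourier transform is supported in a ball of radius $O(1)$. By Bernstein's inequality, its integral is at least a constant times its value at $(\xi_0,\xi_0)$, which is $\gtrsim\theta^3$. The fixed variables range over a bounded set, so H\"older's inequality gives $I_{j+1}\gtrsim I_j^3$.
\end{proof}

We turn to Lemma \ref{redlemma}. It suffices to show how to make one prescribed function of quadratic type, while keeping this property for the functions that already have it, since we can then repeat the procedure $k$ times. Say that the function is $f_1$. Translating $X$ does not change $\Lambda_\tau$, so we assume $a_1=0$.

A \emph{cutoff} is a continuous admissible function $\varphi$ with $\|\hat\varphi\|_1\lesssim1$. Cutoffs are preserved by the operation \eqref{product} and by restriction to affine subspaces. Multiplication by a cutoff is bounded in every $U^s$ norm. A \emph{dual function} is a function of the form
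\begin{equation}\label{dual}
D(x)=\varphi(x)\int\prod_{i=2}^kf_i(x+Ya_i)\,w(S(Y))\,e(\tau|Y|^2)\,dY,
\end{equation}
where $\varphi$ is a cutoff, $w$ is a weight, and the $f_i$ are admissible. Only $Y=O(1)$ contributes, so $D$ is admissible by \eqref{weightnorm}.

We will modify a dual function several times. The functions $f_2,\ldots,f_k$ will only be restricted to affine subspaces, or subjected to the operation \eqref{product} with bounded shifts. Both operations take a function of quadratic type to an integral of such functions over a bounded set of parameters. For a restriction, the parameter is the normal component of $z$ in \eqref{quadtype}. For \eqref{product}, write the integration variables of the $M+1$ factors as $2z+z_0,\,z,\,z+z_2,\ldots,z+z_M$. For fixed $z_0,z_2,\ldots,z_M$ the factors $g$ then combine into a function of $x+z$, and the phase is still affine in $x$. Since \eqref{dual} is linear in each $f_i$, the triangle inequality lets us fix these parameters and lose only a constant factor in the $U^s$ norm. In this way quadratic type is preserved throughout.

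\subsection*{Step 1: a dual function with large $U^{k+1}$ norm}
Let $n$ be the largest multiple of $2^r$ not exceeding $d-r$. Tensor products of the two real Pauli matrices provide symmetric $n\times n$ matrices $\gamma_1,\ldots,\gamma_r$ that anticommute and square to the identity. For $a\in\R^r$ let $\gamma(a)$ be their linear combination with coefficient vector $a$, so that $\gamma(a)^2=|a|^2I_n$.

For $S\in\Sym$ let $G_S$ be the singular positive semidefinite matrix in $S+\R I_r$. For $v\in\R^n$ define a $d\times r$ matrix by
\[
Y_{S,v}\,a:=(G_S^{1/2}a,\ \gamma(a)v,\ 0)\in\R^r\times\R^n\times\R^{d-r-n}.
\]
Its Gram matrix is $G_S+|v|^2I_r$. Hence \eqref{polar} gives
\[
\Lambda_\tau(f_1,\ldots,f_k;w)=\int_{\Sym}w(S)\int_{O(d)}\iint b_S(v)\prod_{i=1}^kf_i(x+OY_{S,v}a_i)\,dx\,dv\,dO\,dS,
\]
where we may restrict to $v=O(1)$, and
\[
|b_S(v)|\lesssim|v|^{2-n}\det(G_S+|v|^2I_r)^{(d-r-1)/2}\lesssim|v|^{d-r+1-n}\lesssim1 .
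\]
Fix $S$ and $O$, and let $x$ run over one coset of $W:=O(\{0\}\times\R^n\times\{0\})$. The inner integral takes the form
\[
\int_{\R^n}\int_{\R^n}b_S(v)\prod_{i=1}^kg_i(y+\gamma(a_i)v)\,dy\,dv,
\]
where the $g_i$ are admissible and $g_1$ is the restriction of $f_1$ to the coset. The matrices $\gamma(a_i)-\gamma(a_j)$, $i\neq j$, are invertible. The standard $k$ applications of the Cauchy--Schwarz inequality, which remove $b_S,g_k,\ldots,g_2$ in turn, bound this integral by $O(\|g_1\|_{U^k})$. Thus $|\Lambda_\tau|$ is controlled by the supremum of the $U^{k+1}$ norms of $f_1$ on affine $n$-planes.

Define $D$ by \eqref{dual}, with a smooth cutoff $\varphi$ equal to $1$ on the support of $f_1$. By hypothesis $|\int f_1D|\geq\delta$, and so
\[
\Lambda_\tau(\varphi\overline D,f_2,\ldots,f_k;w)=\|D\|_2^2\gtrsim\delta^2 .
\]
Consequently there are a subspace $V$ of dimension $d-n\leq C$ and a point $x_V\in V$ such that $\|D(x_V+\cdot)\|_{U^{k+1}(V^\perp)}\gtrsim\delta^2$. Write $Y=Y_V+Y_\perp$, with columns in $V$ and $V^\perp$ respectively. Then
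\[
S(Y)=S(Y_V)+S(Y_\perp),\qquad|Y|^2=|Y_V|^2+|Y_\perp|^2 .
\]
So $D(x_V+\cdot)$ is an integral over bounded $Y_V$ of unimodular multiples of dual functions on $V^\perp$, with weights $w(S(Y_V)+\cdot)$. One of them has $U^{k+1}$ norm $\gtrsim\delta^2$.

\subsection*{Step 2: from $U^{s+1}$ to $U^s$}
Let $3\leq s\leq k$, and suppose that a dual function $D$ has $\|D\|_{U^{s+1}}\gtrsim\delta^C$. Take $D_t$ from Lemma \ref{lowering}. Insert \eqref{dual} into \eqref{product}, with integration variables $Y_0,\ldots,Y_M$, and substitute
\[
Y_0=2Y+T_0,\qquad Y_j=Y+T_j\quad(1\leq j\leq M),\qquad T_1=0 .
\]
The copies of $\varphi$ combine into a cutoff. The copies of $f_i$ combine into $f_{i,T}(x+Ya_i)$, where
\[
f_{i,T}(y)=\overline{f_i(2y+t_0+T_0a_i)}\prod_{j=1}^Mf_i(y+t_j+T_ja_i).
\]
Let $V$ be the span of the columns of all the $T_j$, which has dimension $Mr$ for almost every $T$. Split $Y=Y_V+Y_\perp$ as before. The copies of $w$ combine into $w_{T,Y_V}(S(Y_\perp))$, where
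\[
w_{T,Y_V}(S)=\overline{w\big(4S+S(2Y_V+T_0)\big)}\prod_{j=1}^Mw\big(S+S(Y_V+T_j)\big).
\]
The total phase is $(M-4)\tau|Y_\perp|^2$ plus a function of $(T,Y_V)$.

Integrating in $Y_\perp$ first, we can therefore write $D_t=\iint D_{T,Y_V}\,dY_V\,dT$, with $T$ and $Y_V$ bounded. On each coset of $V^\perp$, the function $D_{T,Y_V}$ equals $\|w_{T,Y_V}\|_1$ times a dual function with frequency $(M-4)\tau$. Applying the first inequality in \eqref{weightnorm} in $V^\perp$, undoing the substitution, and applying the second inequality, we get
\[
\iint\|w_{T,Y_V}\|_1\,dY_V\,dT\lesssim\prod_{j=0}^M\int_{|Y_j|\lesssim1}|w(S(Y_j))|\,dY_j\lesssim1 .
\]
By the triangle inequality there is a pair $(T,Y_V)$ with $\|D_{T,Y_V}\|_{U^s}\gtrsim\delta^C\|w_{T,Y_V}\|_1>0$. Now \eqref{slice} yields a dual function on $V^\perp$ with $U^s$ norm $\gtrsim\delta^C$. We have lost $Mr\leq C$ dimensions. The frequency has not decreased in absolute value, because $M\geq8$.

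\subsection*{Step 3: the $U^3$ norm}
Applying Step 2 for $s=k,\ldots,3$, we arrive at a dual function \eqref{dual} with $\|D\|_{U^3}\gtrsim\delta^C$. Since
\[
\|D\|_{U^3}^8=\int\|\widehat{\Delta_zD}\|_4^4\,dz\lesssim\int\|\widehat{\Delta_zD}\|_\infty\,dz,
\]
there are a Borel map $\xi$ and an admissible function $b$ such that
\[
\iint D(x)\,b(z)\,\overline{D(x+z)}\,e(\xi(z)\cdot x)\,dz\,dx\gtrsim\delta^C .
\]
The left-hand side is $\Lambda_\tau(\varphi f,f_2,\ldots,f_k;w)$ for the data of this dual function and a function $f$ of quadratic type. Expand $\varphi$ in a Fourier integral. Modulations of $f$ are again of quadratic type, and one of them can be taken as the new $f_1$. This proves Lemma \ref{redlemma}.

\section{The quadratic case: Proof of Lemma \ref{quadlemma}}
Let $f_i$ be given by \eqref{quadtype} with data $b_i,g_i,\xi_i$, and put $q=\dim\Sym$.

We need two elementary facts. First, within a bounded set of $d\times n$ matrices, $n\leq d$, the least singular value $s_{\min}$ satisfies
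\begin{equation}\label{singular}
|\{s_{\min}\leq t\}|\lesssim t^{d-n+1},
\end{equation}
because on this set some column lies within $O(t)$ of the span of the others. Second,
\begin{equation}\label{stiefel}
|\hat\sigma(\zeta)|\lesssim(1+|\zeta|)^{-(d-r)/2}.
\end{equation}
Indeed, we may assume that the first column $\zeta_1$ of $\zeta$ is the longest. Given the other columns of $U$, the first column is uniform on the unit sphere of a subspace of dimension $d-r+1$. If $P$ is the projection onto this subspace, the conditional Fourier transform is $O(|P\zeta_1|^{-(d-r)/2})$. The subspace is uniformly distributed, so $|P\zeta_1|/|\zeta_1|$ has finite negative moments of all orders less than $d-r+1$. This gives \eqref{stiefel}.

\subsection*{Step 1: a relation between the frequencies}
By \eqref{polar}, the form $\Lambda_\tau$ is the integral of $w$ against a continuous, compactly supported function on $\Sym$. That function has modulus at least $\delta$ at some point $S_0$. At the cost of halving $\delta$ we may therefore replace $w$ by
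\[
w(S)=\beta^qe^{-\pi\beta^2|S-S_0|^2}
\]
with a large $\beta$. All estimates below are uniform in $\beta$.

Let $\chi$ be a real smooth bump function equal to $1$ on the support of $\prod_if_i(Zp_i)$. Substituting $y_i=Zp_i+z_i$, we write $\Lambda_\tau$ as
\[
\int\prod_ig_i(y_i)\int\chi(Z)\,w(S(Y))\,e(\tau|Y|^2)\prod_ib_i(y_i-Zp_i)\,e\big(\xi_i(y_i-Zp_i)\cdot Zp_i\big)\,dZ\,dy .
\]
Apply the Cauchy--Schwarz inequality in $y$. Denote the two copies of $Z$ by $Z\pm H/2$ and put $z_i=y_i-(Z+H/2)p_i$. The phase becomes affine in $Z$, and we obtain
\begin{equation}\label{afterCS}
\delta^2\lesssim\iint_{|z|,|H|\lesssim1}\Big|\int e(\langle\zeta,Z\rangle)\prod_\pm\chi(Z\pm H/2)\,w\big(S(Y\pm H'/2)\big)\,dZ\Big|\,dz\,dH,
\end{equation}
where
\[
\zeta=\zeta(z,H):=(0,2\tau H')-\sum_{i=1}^k\big(\xi_i(z_i+Hp_i)-\xi_i(z_i)\big)p_i^\tp .
\]

We have $S(Y\pm H'/2)-S_0=S_1\pm S_2$. Here $S_1=S(Y)+S(H')/4-S_0$, and $S_2$ is determined by $\langle\Theta,S_2\rangle=\langle H'\Theta,Y\rangle$ for $\Theta\in\Sym$. The product of the two weights equals
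\[
\beta^qe^{-2\pi\beta^2|S_1|^2}\cdot\beta^qe^{-2\pi\beta^2|S_2|^2}.
\]
As a function of $S_2$, the second factor has Fourier transform bounded by $1$. Hence the inner integral in \eqref{afterCS} is at most $\int_{\Sym}|\hat\nu_H(\zeta-(0,H'\Theta))|\,d\Theta$, where
\[
d\nu_H=\chi(Z+H/2)\,\chi(Z-H/2)\,\beta^qe^{-2\pi\beta^2|S_1|^2}\,dZ .
\]

We claim that $\hat\nu_H$ satisfies the bound \eqref{stiefel}. For a large constant $R$, apply \eqref{polar} to the measure $\one_{|Y|\leq R}\,\beta^qe^{-2\pi\beta^2|S_1|^2}dY$. Let $g$ be the least eigenvalue of $G$. Passing from $U$ to $UG^{1/2}$ in \eqref{stiefel} costs a factor $O(g^{-(d-r)/4})$, which is absorbed by $(\det G)^{(d-r-1)/2}$. The Gaussian has integral $O(1)$ over $\Sym$. Thus this measure satisfies \eqref{stiefel}. Taking its product with $dx$ and multiplying by a smooth bump preserves the decay, which proves the claim.

Let $\Delta(z,H)$ be the distance from $\zeta$ to the subspace $\{(0,H'\Theta):\Theta\in\Sym\}$. Since $|H'\Theta|\geq s_{\min}(H')|\Theta|$, integration in $\Theta$ gives
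\[
\delta^2\lesssim\iint_{|z|,|H|\lesssim1}s_{\min}(H')^{-q}(1+\Delta)^{q-(d-r)/2}\,dz\,dH .
\]
For large $d$, the Cauchy--Schwarz inequality and \eqref{singular} turn this into $\delta^4\lesssim\iint(1+\Delta)^{-d/2}$. Put $L:=\delta^{-8/d}$. It follows that $\Delta\lesssim L$ on a bounded set $\Omega$ of pairs $(z,H)$ with $|\Omega|\gtrsim\delta^4$. We now round the values of the $\xi_i$ to the lattice $L\Z^d$. For every $(z,H)\in\Omega$ there is then a symmetric matrix $\Theta$ with
\begin{equation}\label{relation}
\sum_{i=1}^k\big(\xi_i(z_i+Hp_i)-\xi_i(z_i)\big)p_i^\tp=(0,H'\Theta)+O(L),\qquad\tr\Theta=2r\tau .
\end{equation}

\subsection*{Step 2: additivity}
We work in the group $\R^d\times L\Z^d$ with the product of Lebesgue and counting measure. Let $\Xi_i$ be the graph of $\xi_i$ over a ball of radius $O(1)$ that contains all the points $z_i$ and $z_i+Hp_i$. Put $\rho_i=\one_{\Xi_i}*\one_{-\Xi_i}$.

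The first column of \eqref{relation} says that the $k$ differences add up to $O(L)$. So when $H$ and all $z_j$ with $j\neq i$ are fixed, the $i$-th difference takes only $O(1)$ values on $\Omega$. Therefore the part of $\Omega$ on which $\rho_i(Hp_i,\xi_i(z_i+Hp_i)-\xi_i(z_i))\leq t$ has measure $O(t)$. We remove these parts, with $t$ a small multiple of $\delta^4$, and then fix a suitable $z$. Put
\[
\psi_i(a):=\xi_i(z_i+a)-\xi_i(z_i),\qquad\Phi(H):=\sum_{i=1}^k\psi_i(Hp_i)\,p_i^\tp .
\]
We have found a bounded set $E$ of matrices $H$, with $|E|\gtrsim\delta^4$, on which \eqref{relation} holds and $\rho_i(Hp_i,\psi_i(Hp_i))\gtrsim\delta^4$ for every $i$.

We claim that $E$ can be shrunk, keeping $|E|\gtrsim\delta^C$, so that for every $i$, all fixed integers $n_1,\ldots,n_l$, and every $a\in\R^d$,
\begin{equation}\label{fewvalues}
\#\Big\{\sum_jn_j\psi_i(H_jp_i):\ H_j\in E,\ \sum_jn_jH_jp_i=a\Big\}\lesssim\delta^{-C}.
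\end{equation}
The constants here depend on the $n_j$, but we will use only finitely many tuples, determined by $X$.

We treat the indices $i$ one after another. There is a bounded set $B\subseteq\R^d$ with $|B|\gtrsim|E|$ such that each fiber $\{H\in E:Hp_i=a\}$, $a\in B$, has measure $\gtrsim|E|$. Let $\Gamma$ be the graph of $\psi_i$ over $B$. Then
\[
\delta^4|B|\lesssim\int_\Gamma\rho_i=\langle\one_\Gamma*\one_{\Xi_i},\one_{\Xi_i}\rangle\lesssim\|\one_\Gamma*\one_{\Xi_i}\|_2\lesssim\|\one_\Gamma*\one_\Gamma\|_2^{1/2}.
\]
We use the Balog--Szemer\'edi--Gowers theorem for Haar measure \cite[Section 5]{Tao}. It states that if $\|\one_\Gamma*\one_\Gamma\|_2^2\geq|\Gamma|^3/K$ with $K\geq2$, then there are a symmetric set $P$ and a point $x$ such that $\Gamma_0:=\Gamma\cap(x+P)$ has measure at least $K^{-O(1)}|\Gamma|$, and the $n$-fold sumset $nP$ has measure at most $K^{O(n)}|\Gamma|$. The constants in this statement are absolute. It is formulated in \cite{Tao} for open precompact sets, and it extends to our $\Gamma$ by outer regularity. In our case $K\lesssim\delta^{-C}$.

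Since $\Gamma_0$ is a graph, its translates by points with the same first coordinate are disjoint. If these points lie in one translate of $nP$, then the translates of $\Gamma_0$ lie in one translate of $(n+1)P$. So there are at most $K^{O(n)}$ such points. Restricting $E$ to those $H$ for which $(Hp_i,\psi_i(Hp_i))\in\Gamma_0$ gives \eqref{fewvalues} for the index $i$. By the choice of $B$, the restricted set has measure $\gtrsim|\Gamma_0||E|\gtrsim\delta^C$. This proves the claim.

\subsection*{Step 3: fixing the matrix $\Theta$}
By \eqref{fewvalues}, the sum $\Phi(H_1)+\Phi(H_2)$ takes $O(\delta^{-C})$ values when $H_1,H_2\in E$ and $H_1+H_2$ is given. By the Cauchy--Schwarz inequality, the triples $(H_1,H_2,H_3)\in E^3$ with
\[
H_4:=H_1+H_2-H_3\in E,\qquad\Phi(H_1)+\Phi(H_2)=\Phi(H_3)+\Phi(H_4)
\]
form a set of measure $\gtrsim\delta^C$. By \eqref{singular}, we keep half of this measure if we also require that the $d\times3r$ matrix $(H_1',H_2',H_3')$ has least singular value $\gtrsim\delta^{C/d}$. Let $\Theta_j$ be a matrix associated with $H_j$ by \eqref{relation}. Then
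\[
H_1'(\Theta_1-\Theta_4)+H_2'(\Theta_2-\Theta_4)-H_3'(\Theta_3-\Theta_4)=O(L),
\]
and hence $|\Theta_1-\Theta_4|\lesssim\delta^{-C/d}$. Fixing suitable $H_2$ and $H_4$, we obtain a single matrix $\Theta$ of trace $2r\tau$ and a set $E_1\subseteq E$ with $|E_1|\gtrsim\delta^C$ such that
\begin{equation}\label{fixedtheta}
\Phi(H)=(0,H'\Theta)+O(\delta^{-C/d})\qquad\text{for }H\in E_1 .
\end{equation}

\subsection*{Step 4: the tensor condition}
Take $u_j,v_j$ from \eqref{tensor}. By Fubini's theorem there are matrices $W_1,\ldots,W_J$ such that the set $T$ of all $t$ in the unit ball of $\R^d$ with
\[
H_j(t):=tu_j^\tp+W_j\in E_1\qquad(1\leq j\leq J)
\]
has measure $|T|\gtrsim|E_1|^J\gtrsim\delta^C$. The last identity in \eqref{tensor} gives $\sum_j(u_j')^\tp\Theta v_j'=\tr\Theta$. Apply \eqref{fixedtheta} to $H_j(t)$, multiply by $v_j$, and sum over $j$. For $t\in T$ we get
\begin{equation}\label{final}
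\sum_{i=1}^k\sum_{j=1}^J(p_i\cdot v_j)\,\psi_i(H_j(t)p_i)=2r\tau\,t+\sum_{j=1}^JW_j'\Theta v_j'+O(\delta^{-C/d}).
\end{equation}

Fix $i$. Tensoring with $F$ over $\Q$ preserves kernels. So the first identity in \eqref{tensor} says that the vector $(p_i\cdot v_j)_j$ is a fixed real linear combination of integer vectors $(n_j)_j$ with $\sum_jn_j(p_i\cdot u_j)=0$. For each such integer vector, the point
\[
\sum_jn_jH_j(t)p_i=\sum_jn_jW_jp_i
\]
does not depend on $t$. By \eqref{fewvalues}, the left-hand side of \eqref{final} takes only $O(\delta^{-C})$ values as $t$ ranges over $T$. The dilate $2r\tau T$ is thus covered by $O(\delta^{-C})$ balls of radius $O(\delta^{-C/d})$. Comparing volumes gives $|\tau|^d\lesssim\delta^{-C}$, which proves Lemma \ref{quadlemma}.

\section{The obstruction: Proof of Lemma \ref{obslemma}}
In this section implicit constants may also depend on $\kappa$.

We start with a separation argument, as in \cite[Section 2]{OAI}. The map
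\[
u\otimes v\mapsto\Big(\big((p_i\cdot u)\otimes(p_i\cdot v)\big)_{i=1}^k,\ u'(v')^\tp\Big)
\]
from $F^{r+1}\otimes_\Q F^{r+1}$ to $(F\otimes_\Q F)^k\oplus F^{r\times r}$ is $F$-linear when $F$ acts on the first tensor factors. By assumption, $(0,I_r)$ is not in its image. Choose an $F$-linear functional that vanishes on the image and equals $1$ at $(0,I_r)$. Its components provide additive maps $\beta_i\colon F\to F$ and a matrix $\Theta\in F^{r\times r}$ with
\begin{equation}\label{additive}
\sum_{i=1}^k\beta_i(p_i\cdot v)\,p_i=(0,\Theta v')\quad\text{for all }v\in F^{r+1},\qquad\tr\Theta=1 .
\end{equation}
We will transfer the maps $\beta_i$ to large subsets of $\R$.

Relabel so that $p_1,\ldots,p_{r+1}$ is a basis, and write $p_i=\sum_{j\leq r+1}c_{ij}p_j$ with $c_{ij}\in F$. Let $V_m$ be the $\Q$-span of the monomials of degree at most $m$ in the $c_{ij}$. Its dimension grows at most polynomially, so $\dim V_{m+1}\leq(1+\kappa/2)\dim V_m$ for some $m$. Let $\mathcal D$ consist of the combinations of a basis of $V_m$ with integer coefficients in $[-N,N]$, and put
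\[
\mathcal D_i:=\sum_{j\leq r+1}c_{ij}\mathcal D,\qquad\mathcal E:=\bigcup_{i=1}^k(\mathcal D_i-\mathcal D_i).
\]
Note that $\mathcal D_i=\mathcal D$ for $i\leq r+1$. The set $\mathcal E$ lies in a box of side $O(N)$ in a fixed lattice of $V_{m+1}$. We can therefore fix $N$ so that $3\leq|\mathcal D|\leq|\mathcal E|\leq|\mathcal D|^{1+\kappa}$.

Let $n$ be large and put $\varepsilon:=n^{-2}|\mathcal E|^{-n}$, so that $|\mathcal D|^n\varepsilon\geq\varepsilon^{2\kappa}$. If $\theta$ is uniform in $[0,1/n]^n$ and $s\in\mathcal E^n$ is non-zero, then $|\theta\cdot s|\leq t$ has probability $O(nt)$. Hence we can fix $\theta$ such that
\begin{equation}\label{separated}
|\theta\cdot s|\gtrsim n\varepsilon\qquad\text{for all non-zero }s\in\mathcal E^n .
\end{equation}
Let $I_i\subseteq\R$ be the $\varepsilon$-neighborhood of $\theta\cdot\mathcal D_i^n$. These sets are bounded uniformly in $n$. By \eqref{separated}, each $y\in I_i$ is within $\varepsilon$ of $\theta\cdot s$ for a unique $s\in\mathcal D_i^n$, and we define
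\[
\phi_i(y):=y\sum_{l=1}^n\theta_l\,\beta_i(s_l).
\]

Let $\mathcal G$ be the set of $z\in\R^{r+1}$ such that $p_i\cdot z\in I_i$ for all $i$. It contains every $z$ for which the numbers $p_j\cdot z$, $j\leq r+1$, lie within a small multiple of $\varepsilon$ of $\theta\cdot\mathcal D^n$. Therefore
\[
|\mathcal G|\gtrsim(|\mathcal D|^n\varepsilon)^{r+1}\geq\varepsilon^{2\kappa(r+1)}.
\]
Let $z\in\mathcal G$, and let $s^{(i)}\in\mathcal D_i^n$ correspond to $p_i\cdot z$. The vector $s^{(i)}-\sum_jc_{ij}s^{(j)}$ belongs to $\mathcal E^n$, and its inner product with $\theta$ is $O(\varepsilon)$. So it vanishes by \eqref{separated}. Thus there are $v_1,\ldots,v_n\in F^{r+1}$ with $s^{(i)}_l=p_i\cdot v_l$ for all $i,l$, and $z=\sum_l\theta_lv_l+O(\varepsilon)$. Now \eqref{additive} gives
\begin{equation}\label{rowidentity}
\sum_{i=1}^k\phi_i(p_i\cdot z)=z'\cdot\Theta\sum_l\theta_lv_l'=z'\cdot\Theta z'+O(\varepsilon).
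\end{equation}

Regard $\R^r$ as a subspace of $\R^d$, and let $B_i\subseteq\R^d$ be the ball of a small fixed radius about $\frac32a_i$. Every isometric copy of $\lambda X$ in $\bigcup_iB_i$ with $\lambda\in[1,2]$ can be parametrized so that $x+\lambda Ua_i\in B_i$ for all $i$. Indeed, its points lie in distinct balls and so define a permutation of $X$. A permutation that occurs for arbitrarily small radii is a similarity of $X$ onto itself, hence an isometry, and it can be absorbed into $(x,U)$.

Let $\mu$ be the image of $dx\,d\sigma(U)\,d\lambda$, $\lambda\in[1,2]$, under $Z=(x,\lambda U)$, restricted to the set where $Zp_i\in B_i$ for all $i$. This is a fixed non-zero measure with bounded support. Let $\mathcal G^d$ be the set of matrices with all rows in $\mathcal G$. By Fubini's theorem there is a matrix $W=O(1)$ with
\[
\mu(W+\mathcal G^d)\gtrsim|\mathcal G|^d\gtrsim\varepsilon^{2\kappa d(r+1)}.
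\]
Put $A_i:=B_i\cap(Wp_i+I_i^d)$. Suppose that $Z=(x,\lambda U)$ satisfies $Zp_i\in A_i$ for all $i$, and sum \eqref{rowidentity} over the rows of $Z-W$. Since $U^\tp U=I_r$ and $\tr\Theta=1$, the right-hand side becomes $\lambda^2+O(\varepsilon)$ plus a fixed affine function of $Z$. That function is a sum of affine functions of the points $Zp_i$. Hence there are Borel functions $\Phi_i$ on $A_i$ such that
\[
\sum_{i=1}^k\Phi_i(Zp_i)=\lambda^2+O(\varepsilon)
\]
for all such $Z$.

Divide $\R/\Z$ into $10k$ equal arcs, and shrink each $A_i$ so that $\varepsilon^{-1/2}\Phi_i$ takes values in a single arc modulo $1$. For a suitable choice of the arcs, the set $A:=\bigcup_iA_i$ satisfies
\[
\int_1^2\NN_\lambda(A)\,d\lambda\gtrsim\varepsilon^{2\kappa d(r+1)}.
\]
If $A$ contains an isometric copy of $\lambda X$ with $\lambda\in[1,2]$, then $\varepsilon^{-1/2}\lambda^2$ lies in a fixed arc of length $1/5$ modulo $1$. This cannot hold throughout an interval of length $\varepsilon^{1/2}$. Running the construction with $\kappa/(4d(r+1))$ in place of $\kappa$ proves Lemma \ref{obslemma}.

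\section{Three squares: Proof of Theorem \ref{nobound}}
Fix $d\geq2$ and a rational number $t_0\in(0,1/4)$. In this section implicit constants depend only on $d$ and $t_0$. We will find $\delta_0>0$ such that
\begin{equation}\label{nearrational}
\ell_{X_{t_0+\eta},d}(\delta)\leq\eta^{1/4}\qquad\text{for all }\delta\leq\delta_0\text{ and all sufficiently small }\eta>0 .
\end{equation}
This suffices. Indeed, given $j\geq1$, choose $\delta<\min(\delta_0,1/j)$ and then take $\eta<\omega(\delta)^4$ small. We see that the set of $t$ for which $\ell_{X_t,d}(\delta)<\omega(\delta)$ for some $\delta<1/j$ contains an interval immediately to the right of every rational $t_0$. It therefore contains a dense open set, and we intersect these sets over all $d$ and $j$.

Let $\kappa>0$ be a small constant. Consider the polynomials $s(T)=s_1T+s_2T^2+s_3T^3$ with integer coefficients in $[0,\kappa/\eta]$. The intervals $[s(\eta),s(\eta)+\kappa\eta^3]$ are disjoint, and their union $I\subseteq[0,1]$ has measure at least $\kappa^4$. For $y$ in the interval belonging to $s$ we put
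\[
\partial y:=\dot s(\eta)=O(1/\eta),
\]
where the dot denotes differentiation in $T$. We show that $\partial$ acts on copies of $X_t$, $t=t_0+\eta$, like differentiation in $t$.

Let $p_i(T)=(1,a_i(T))$, $1\leq i\leq12$, correspond to the points of $X_{t_0+T}$. Suppose that $z\in\R^3$ and that $y_i:=p_i(\eta)\cdot z$ lies in $I$ for every $i$, with associated polynomial $s^{(i)}$. Since $(\pm1,0)$ and $(0,\pm1)$ belong to $X_t$, the coordinates of $z$ are half-sums and half-differences of the $y_i$. Let $z(T)$ be formed in the same way from the $s^{(i)}(T)$, so that $z(\eta)=z+O(\kappa\eta^3)$. For a suitable positive integer $N$ depending on $t_0$, the expression
\[
Q_i(T):=N\big(1+(t_0+T)^2\big)\big(s^{(i)}(T)-p_i(T)\cdot z(T)\big)
\]
is a polynomial of degree at most $5$ without constant term. Its coefficients are integers of size $O(\kappa/\eta)$, and $Q_i(\eta)=O(\kappa\eta^3)$.

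If the lowest non-zero term of $Q_i$ had degree $j\leq3$, we would have $|Q_i(\eta)|\geq(1-O(\kappa))\eta^j$. This is impossible for small $\kappa$. Hence $T^4$ divides $Q_i$, and $\dot Q_i(\eta)=O(\eta^2)$. It follows that
\[
\partial y_i=p_i(\eta)\cdot\dot z(\eta)+\dot p_i(\eta)\cdot z+O(\eta^2).
\]
If $a_i$ belongs to the square with exponent $b\in\{-1,0,1\}$, then $\dot a_i=b\vartheta Ra_i$, where $\vartheta=2/(1+t^2)\geq1$ and $R$ is the rotation by a right angle. Write $\dot z(\eta)=(\alpha,v)\in\R\times\R^2$. The sum of $(\partial y_i)^2$ over the vertices of that square equals
\[
4\alpha^2+2\,|v+b\vartheta R^\tp z'|^2+O(\eta).
\]
Put $\gamma_i=-2$ when $b=0$ and $\gamma_i=1$ when $b=\pm1$. Then $\sum_i\gamma_i=0$ and
\[
\sum_i\gamma_i(\partial y_i)^2=4\vartheta^2|z'|^2+O(\eta).
\]

Extend $\partial$ to $I^d$ coordinatewise. If the points $x_i=x+\lambda Ua_i$ form a copy of $\lambda X_t$ in $I^d$, then summing over the rows of $(x,\lambda U)$ gives
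\[
\sum_i\gamma_i|\partial x_i|^2=8\vartheta^2\lambda^2+O(\eta).
\]
There is a set $A\subseteq I^d$ of measure at least $\delta_0:=\kappa^{4d}/100$ on which $\eta^{-1/2}|\partial x|^2$ stays in one arc of length $1/100$ modulo $1$. If $A$ contains an isometric copy of $\lambda X_t$ and $\eta$ is small, then $8\vartheta^2\eta^{-1/2}\lambda^2$ lies within $1/4$ of an integer. As $\lambda$ traverses an interval of length $\eta^{1/4}$ in $(0,\infty)$, this quantity increases by at least $8$. So no such interval consists only of scales that occur in $A$. This proves \eqref{nearrational}, and with it Theorem \ref{nobound}.

\end{document}
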